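\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\Large Pyramids, Homotheties and \\ Optimal Sperner Partitions of the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Divide a regular simplex into closed parts, one for each vertex, so that no part
touches the facet opposite its vertex. Mirzakhani and Vondr\'ak proved that the
set where different parts meet has the least possible area for the Voronoi
partition. We give a simpler proof, in which each part is viewed from its own
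vertex.

First, the area of the Voronoi partition is obtained from one application of the
formula for the volume of a pyramid, with no induction on the dimension.

Second, the matching lower bound is reduced to the statement that $k$ events
concerning one random point are mutually exclusive. This is a shorter form of
the original packing argument.

Finally, the same proof gives a lower bound for every convex polytope, which is
sharp for the square and for all triangles.
\end{abstract}

\section{Introduction}

Sperner's Lemma \cite{Sperner28} and its continuous form, the
Knaster-Kuratowski-Mazurkiewicz Lemma \cite{KKM29}, say that the colors on a
simplex cannot avoid one another. If the simplex is covered by closed sets, one
for each vertex, and each set misses the facet opposite its vertex, then the sets
have a common point. Neither lemma measures how much contact there must be.

A question of this quantitative kind was raised by Ene and Vondr\'ak \cite{EV14}
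for a lattice in the simplex, and answered by Mirzakhani and Vondr\'ak
\cite{MV15}. In \cite{MV17}, the latter authors proved a geometric counterpart:
in a regular simplex, the set of points having at least two colors is smallest,
in the sense of Minkowski content, when every point takes the color of its
nearest vertex. The subsequent work that we know of, such as \cite{CMRRR25,PJ25},
concerns the discrete questions, and we have found no other proof of the
geometric theorem. Here we simplify the proof of both its halves, the lower bound
and the case of equality.

Let us say where the ideas come from. The packing principle behind our lower
bound is that of \cite{MV17}: we shorten their argument and do not claim an
independent one. The case of equality is treated differently from both proofs in
\cite{MV17}, by adding the heights of the two pyramids that stand on a common
wall. Pairing the two sides of a wall is the idea of the paired calibrations of
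Lawlor and Morgan \cite{LM94}, who showed that the cone over the codimension-two
skeleton of a regular simplex minimizes area among hypersurfaces separating the
facets. Their method uses the divergence theorem, and hence normal vectors, which
the boundary of a general closed set need not have. Moving points linearly toward
the vertex of their color and comparing volumes is also how McLennan and Tourky
\cite{MT08} prove Sperner's Lemma. None of these results is used below.

Section~\ref{sec:prelims} contains the definitions. The theorem is stated and
proved in Section~\ref{sec:main}, and Section~\ref{sec:discussion} turns to other
polytopes.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $k \geq 2$, and $\be_1,\ldots,\be_k$ is the standard basis of $\RR^k$.
We write $H$ for the hyperplane $\sum_i x_i = 1$, and $\vol$ for
$(k-1)$-dimensional Lebesgue measure on $H$. The simplex
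$\Delta_k = \{\bx \in H : \bx \geq 0\}$ has vertices $\be_i$ and edges of length
$\sqrt2$.

\subsection{Partitions of the simplex}

\begin{definition}[\cite{MV17}]
Closed sets $A_1,\ldots,A_k$ with union $\Delta_k$, overlapping only on their
boundaries, form a \emph{Sperner-admissible partition} if the coordinate $x_i$ is
positive on $A_i$ for each $i$. The \emph{separating set} of the partition is
$S = \bigcup_{i \neq j} (A_i \cap A_j)$.
\end{definition}

For $\bz$ in the relative interior of $\Delta_k$, the \emph{Voronoi-type
partition} has parts
$$ A_i^z = \{ \bx \in \Delta_k : x_i - z_i \geq x_j - z_j \text{ for all } j \}. $$
The differences $x_j - z_j$ sum to zero, so $x_i \geq z_i > 0$ on $A_i^z$, and the
partition is Sperner-admissible. When $\bz$ is the barycenter, $A_i^z$ consists of
the points for which $\be_i$ is a nearest vertex. This is the \emph{Voronoi
partition}.

\subsection{Minkowski content}

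Let $X_\epsilon$ be the closed $\epsilon$-neighborhood of a compact set
$X \subset \RR^n$, let $\mu_n$ be Lebesgue measure, and let $\alpha_m$ be the
volume of the unit ball in $\RR^m$.

\begin{definition}
For $\ell < n$, the \emph{lower} and \emph{upper Minkowski contents}
$\mu_\ell^-(X)$ and $\mu_\ell^+(X)$ are the lower and upper limits of
$\mu_n(X_\epsilon)/(\alpha_{n-\ell}\,\epsilon^{n-\ell})$ as $\epsilon \to 0^+$.
If they agree, their value is denoted by $\mu_\ell(X)$.
\end{definition}

We use two routine facts about this definition.

\begin{itemize}
\item[(a)] For a convex polytope $W$ of dimension at most $\ell$, the content
$\mu_\ell(W)$ is the ordinary $\ell$-dimensional volume of $W$. This is the
leading term of Steiner's formula \cite[Chapter~4]{Schneider14}. Also,
$\mu_\ell^+$ is finitely subadditive, because
$(X \cup Y)_\epsilon = X_\epsilon \cup Y_\epsilon$.

\item[(b)] For compact $X \subset H$, we have
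$\mu_{k-2}^-(X) \geq \liminf_{\epsilon \to 0^+} \vol(X_\epsilon \cap H)/(2\epsilon)$.
Indeed, if $\vol(X_r \cap H) \geq 2cr$ for all $0 < r \leq \epsilon$, then slicing
parallel to $H$ gives
$\mu_k(X_\epsilon) \geq \int_{-\epsilon}^{\epsilon} 2c\sqrt{\epsilon^2 - s^2}\,ds
= c\pi\epsilon^2$.
\end{itemize}

Fact (b) serves only to match conventions. In \cite{MV17} the content is defined
in $\RR^k$, but is computed as the limit of
$\vol(S_\epsilon \cap \Delta_k)/(2\epsilon)$. Our proof covers both readings,
since (a) holds in $H$ as well, and the lower bound counts only points of
$\Delta_k$.

\section{Minimizing the separating set}
\label{sec:main}

The following is Theorem~1 of \cite{MV17}, together with its extension there to
Voronoi-type partitions.

\begin{theorem}[Mirzakhani and Vondr\'ak]
\label{thm:main}
The separating set $S$ of any Sperner-admissible partition of $\Delta_k$ satisfies
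$$ \mu_{k-2}^-(S) \geq \frac{k-1}{\sqrt2}\, \mu_{k-1}(\Delta_k). $$
For the Voronoi partition, and for every Voronoi-type partition, $\mu_{k-2}(S)$
exists and equals the right-hand side.
\end{theorem}

By (a), $\mu_{k-1}(\Delta_k) = \vol(\Delta_k)$. Thus the theorem is the
conjunction of the two lemmas below. We begin with the extremal partitions.

\begin{lemma}
\label{lem:pyramids}
The separating set $S$ of a Voronoi-type partition satisfies
$\mu_{k-2}^+(S) \leq \frac{k-1}{\sqrt2} \vol(\Delta_k)$.
\end{lemma}

\begin{proof}
The wall $W_{ij} = A_i^z \cap A_j^z$ lies in the hyperplane
$x_i - x_j = z_i - z_j$ of $H$, which crosses the edge $[\be_i,\be_j]$ at a right
angle. So the distances $h_{ij}$ and $h_{ji}$ of this hyperplane from $\be_i$ and
$\be_j$ add up to $\sqrt2$.

The convex polytope $A_i^z$ contains $\be_i$. Each of its facets is either a wall
$W_{ij}$, or lies in a hyperplane $x_j = 0$ with $j \neq i$ and so contains
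$\be_i$. Hence the pyramids with apex $\be_i$ over the walls $W_{ij}$, $j \neq i$,
tile $A_i^z$, and
$$ \vol(\Delta_k) = \sum_{i<j} \frac{h_{ij} + h_{ji}}{k-1}\, \mu_{k-2}(W_{ij})
 = \frac{\sqrt2}{k-1} \sum_{i<j} \mu_{k-2}(W_{ij}). $$
By (a), the last sum is at least $\mu_{k-2}^+(S)$.
\end{proof}

For a general partition there are no walls to serve as bases. Instead, we take one
point and move it a little toward each of the vertices.

\begin{lemma}
\label{lem:events}
The separating set $S$ of any Sperner-admissible partition satisfies
$\mu_{k-2}^-(S) \geq \frac{k-1}{\sqrt2} \vol(\Delta_k)$.
\end{lemma}

\begin{proof}
By compactness, for all small $t > 0$ we have $x_i \geq t$ on $A_i$ for every $i$.
Put $\epsilon = t/\sqrt2$, choose $\by \in \Delta_k$ uniformly at random, and let
$$ \by^i = (1-t)\,\by + t\,\be_i \qquad (i = 1,\ldots,k). $$

The $k$ events $\by^i \in A_i \setminus S_\epsilon$ are mutually exclusive. If
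the events for $i \neq j$ both occurred, the segment $[\by^i,\by^j]$ would have
length $2\epsilon$ and both ends outside $S_\epsilon$, so it would miss $S$. The
parts would then divide it into disjoint closed sets, at least two of them
nonempty, although a segment is connected.

The point $\by^i$ is uniform on $\{\bx \in \Delta_k : x_i \geq t\}$, which contains
$A_i$ and has volume $(1-t)^{k-1}\vol(\Delta_k)$. Adding the probabilities of the
events, we get
\begin{equation}
\label{eq:events}
1 \geq \sum_{i=1}^k \frac{\vol(A_i \setminus S_\epsilon)}{(1-t)^{k-1}\vol(\Delta_k)}
= \frac{\vol(\Delta_k) - \vol(S_\epsilon \cap \Delta_k)}{(1-t)^{k-1}\vol(\Delta_k)}.
\end{equation}
Therefore
$$ \frac{\vol(S_\epsilon \cap \Delta_k)}{2\epsilon}
 \geq \frac{1-(1-t)^{k-1}}{\sqrt2\,t} \vol(\Delta_k)
 \longrightarrow \frac{k-1}{\sqrt2} \vol(\Delta_k) \qquad (t \to 0^+), $$
and (b) finishes the proof.
\end{proof}

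\paragraph{Comparison with the original proof.}
Equality is established in \cite{MV17} in two ways. One computes the height and
the volume of $\Delta_k$, and then the area of $S$ by induction on $k$, coning
from $\bz$ over the traces of $S$ on the facets. The other describes the
neighborhoods of the Voronoi walls explicitly and checks that each step of the
lower bound is tight. Placing the apexes at the vertices makes all of this
unnecessary: the constant $(k-1)/\sqrt2$ is just the dimension divided by the
edge length.

For the lower bound, \cite{MV17} trims the parts, translates them into a parallel
hyperplane, and verifies that they are disjoint and fit in a smaller simplex.
Our events are those translated sets, rescaled by $1/(1-t)$, so the underlying
idea is the same. The gain is that the construction, the containment and the
volume count reduce to reading off the distribution of $\by^i$. In this form the
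argument also does not depend on the shape of the simplex, as we show next.

\section{Discussion and open questions}
\label{sec:discussion}

\paragraph{General polytopes.}
Sperner's Lemma has a version for polytopes \cite{LPS02}, and it is asked in
\cite{MV17} whether Theorem~\ref{thm:main} has one too. The proof of
Lemma~\ref{lem:events} gives the following.\footnote{A comment in the arXiv source
of \cite{MV17} alludes to a statement for polytopes in which $A_i \cap A_j$ has
weight $\|\bv_i - \bv_j\|$, so its authors may have known a result of this kind.}

\begin{proposition}
Let $P \subset \RR^d$ be a $d$-dimensional convex polytope with vertices
$\bv_1,\ldots,\bv_n$ and diameter $D$. Let $A_1,\ldots,A_n$ be closed sets with
union $P$, such that $A_i$ misses every facet that does not contain $\bv_i$. Then
$S = \bigcup_{i \neq j}(A_i \cap A_j)$ satisfies
$$ \mu_{d-1}^-(S) \geq \frac{d}{D}\, \mu_d(P). $$
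\end{proposition}

\begin{proof}
Let $\by$ be uniform in $P$, and put $\by^i = (1-t)\by + t\bv_i$ and
$\epsilon = tD/2$. Then $\by^i$ is uniform on $(1-t)P + t\bv_i$. This polytope
arises from $P$ by keeping the facet hyperplanes through $\bv_i$ and moving the
others inward by $O(t)$. By compactness it contains $A_i$ when $t$ is small. Since
$\|\by^i - \by^j\| \leq 2\epsilon$, the events $\by^i \in A_i \setminus S_\epsilon$
are again mutually exclusive. As in \eqref{eq:events}, we obtain
$\mu_d(S_\epsilon \cap P) \geq (1-(1-t)^d)\,\mu_d(P)$. Divide by $2\epsilon = tD$
and let $t \to 0^+$.
\end{proof}

For the unit square the bound is $\sqrt2$. Partitions whose length tends to
$\sqrt2$ are exhibited in \cite{MV17}, so this is the infimum. For a triangle, the
bound is the length of the altitude onto a longest side. This too is the infimum:
give a tiny corner at the apex to the color of the apex, and divide the rest along
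the altitude.

\paragraph{Remaining questions.}
The proof replaces every distance $\|\bv_i - \bv_j\|$ by $D$, so there is no reason
to expect the bound to be sharp in general. We do not know the optimum for an
arbitrary tetrahedron. Our argument also says nothing about the set where at least
$j \geq 3$ parts meet, whose minimum size is another question of \cite{MV17}.

\end{document}
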